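\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}[1]{{\cal C}_{#1}}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\br}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_\tau}
\newcommand{\II}{\int_{\C{R}^{k_+}}\int_{\C{r}^{k_-}}}
\newcommand{\head}[1]{\begin{center}{\bf\boldmath #1}\end{center}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\bf\large A Direct Proof of the Formulas for ASEP\\
\vspace{.5ex}with Two-Sided Bernoulli Initial Condition}\end{center}

\begin{abstract}
For the asymmetric simple exclusion process with two-sided Bernoulli initial condition, Tracy and Widom found series of contour integrals for the density, for a two-time correlation function, and for the distribution and generating function of the total flux. We give a short, self-contained proof of these formulas. All of them come from one generating function, which we identify by checking the backward equation. Neither the transition probabilities of the process nor a hypergeometric summation is needed.
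\end{abstract}

\head{I. Introduction}

The asymmetric simple exclusion process (ASEP), which goes back to Spitzer \cite{Sp}, is a system of particles on $\Z$ with at most one particle at each site. Each particle tries to step to the right at rate $p$ and to the left at rate $q=1-p$, and a step is suppressed if its target is occupied \cite{L}. We take $0<p<1$; the symmetric case $p=q$ (SSEP) is allowed. Let $\eta_t(x)\in\{0,1\}$ be the occupation of site $x$ at time $t$. The \textit{total flux} $Q_t$ is the number of jumps from 1 to 0 up to time $t$, less the number from 0 to 1. Under the \textit{two-sided Bernoulli initial condition} the $\eta_0(x)$ are independent, with mean $\rho_-$ for $x\le0$ and mean $\rho_+$ for $x\ge1$.

For this initial condition Tracy and Widom \cite{TW4} computed $\P(\eta_t(x)=1)$, $\P(\eta_t(x)=1,\,\eta_0(0)=1)$, $\P(Q_t\ge m)$ and $\langle e^{\lambda Q_t}\rangle$. Their starting point is the distribution of the $m$th particle of a finite system, Theorem~5.2 of \cite{TW1}. That theorem rests on a formula for the transition probability as a sum of integrals over all permutations, and on several combinatorial identities; the shorter derivation in \cite{TW5} has the same ingredients. They then exchange a block of large contours for small ones, and evaluate the resulting sum over subsets by the $q$-Gauss identity.

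A second approach to ASEP uses Sch\"utz's duality \cite{Sc1} to compute the moments of $(p/q)^{Q_t}$. Imamura and Sasamoto \cite{IS} did this for one-sided initial conditions, and noted that passing from these moments to $\langle e^{\lambda Q_t}\rangle$ raises a problem of analytic continuation. Borodin, Corwin and Sasamoto \cite{BCS} obtained Fredholm determinants from the moments for step and step Bernoulli data. For two-sided data, SSEP is treated in \cite{DG,IMS}, and Aggarwal \cite{A} derived determinant identities of another kind from the stochastic six-vertex model. We know of no second derivation of the formulas of \cite{TW4} for general $p$.

Here we prove the generating function first, and deduce the probabilities from it. For $n$ particles we write down expressions $F_0,\ldots,F_n$, where in $F_\ell$ the first $\ell$ particles have small contours and the others have large ones. Moving a single contour shows that $F_{\ell-1}=F_\ell$. We may therefore use a different $\ell$ for each task. With $\ell=0$ the backward equation is easy to check. With $\ell$ the number of particles initially at sites $\le x$, the initial condition for the generating function at $x$ is immediate. With $\ell$ the number initially at sites $\le0$, we get the two-sided formula. This use of the family $F_\ell$ is what is new.

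Several of the tools are borrowed. Checking a known formula against the backward equation was done for the totally asymmetric process by Nica, Quastel and Remenik \cite{NQR}. Treating exclusion as a boundary condition is the Bethe Ansatz device of \cite{Sc2,TW1}, and the weights in $F_0$ are essentially Sch\"utz's duality function. The vanishing of certain residues in Lemma~1 is the mechanism behind Lemma~3.1 of \cite{TW1}. The Bernoulli average and the symmetrization follow \cite{TW3,TW4}. We prove everything that we use from these papers.

Sec.~II treats finite configurations and is the heart of the argument. In Sec.~III we pass to an arbitrary initial distribution. Sec.~IV gives the density and the correlation function in the Bernoulli case, with their determinantal forms, and Sec.~V gives the formulas for the flux.

\head{II. Finite Configuration, One Contour at a Time}

Our notation is close to that of \cite{TW4}. Put $\tau=p/q$ and
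\[\ep(\xi)=p\,\xi^{-1}+q\,\xi-1,\qquad D(\xi,\zeta)=p+q\xi\zeta-\xi,\qquad f(\xi,\zeta)=\frac{\zeta-\xi}{D(\xi,\zeta)},\]
\[P_k(z)=\prod_{j=0}^{k-1}(z-\tau^j).\]
The contours $\C{r}$ and $\C{R}$ are the counterclockwise circles about 0 with radii $r$ and $R$, and each differential carries a factor $1/2\pi i$. As in \cite{TW4}, $r$ is small and $rR$ is large; how small and how large will depend on $p$ alone. In particular we assume $r<p$, $rR\ge1$, and
\begin{align}
|D(\xi,\zeta)|&\ge p/2&&\text{if } |\xi|\le r,\ |\zeta|\le r,\label{small}\\
|D(\xi,\zeta)|&\ge q\,|\xi\zeta|/2&&\text{if } |\xi|\ge r,\ |\zeta|\ge R.\label{large}
\end{align}

Fix $x\in\Z$ and a complex number $z\ne0$, and start $n$ particles at $y_1<\cdots<y_n$. For $0\le\ell\le n$ and $S\subset\{1,\ldots,n\}$ define
\[J_\ell(S)=\int\cdots\int\ \prod_{i<j}q\,f(\xi_i,\xi_j)\ \prod_i\frac{\xi_i^{x-y_i}\,e^{\ep(\xi_i)t}}{\xi_i-1}\,d\xi_i.\]
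The indices run over $S$, and $\xi_i$ is integrated over $\C{r}$ if $i\le\ell$ and over $\C{R}$ if $i>\ell$. An integral in no variables equals 1. The indices left out of $S$ contribute the weight
\[w_\ell(S)=\prod_{i\notin S,\ i\le\ell}z\,\tau^{-\#\{j\in S:\,j<i\}}\ \prod_{i\notin S,\ i>\ell}\tau^{\#\{j\in S:\,j>i\}},\]
and we set
\[F_\ell=\sum_{S\subset\{1,\ldots,n\}}P_{|S|}(z)\,w_\ell(S)\,J_\ell(S).\]

\runin{Lemma 1} $F_0=F_1=\cdots=F_n$.

\runin{Proof} Let $1\le\ell\le n$. Take a set $T$ of indices not containing $\ell$, with $a$ elements below $\ell$ and $b$ elements above it. Write $T'=T\cup\{\ell\}$ and $J=J_{\ell-1}(T)=J_\ell(T)$. We claim that
\begin{equation}J_{\ell-1}(T')-J_\ell(T')=\tau^{-a}J.\label{move}\end{equation}
This suffices. An omitted index other than $\ell$ has the same weight for $T$ as for $T'$, and the same in $F_{\ell-1}$ as in $F_\ell$. So the sets $T$ and $T'$ together contribute to $F_{\ell-1}-F_\ell$ a multiple of
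\[(\tau^b-z\,\tau^{-a})\,J+(z-\tau^{a+b})\,\tau^{-a}J=0.\]

The left side of (\ref{move}) is the integral, over the variables indexed by $T$, of the sum of the residues in $r<|\xi_\ell|<R$. We may take these variables to be distinct. Since $q f(\xi,1)=\tau^{-1}$, $q f(1,\xi)=1$ and $\ep(1)=0$, the pole at $\xi_\ell=1$ gives $\tau^{-a}J$. The factors $f(\xi_\ell,\xi_j)$ with $j>\ell$ have no pole in the annulus, by (\ref{large}). There remains one simple pole for each $i\in T$ with $i<\ell$, at
\[\xi_\ell=\omega=\frac{\xi-p}{q\,\xi},\qquad\text{where }\xi=\xi_i.\]
We show that its residue is analytic in $\xi$ for $|\xi|\le r$, so that its integral over $\xi\in\C{r}$ is zero. On this disc $1/\omega$ is analytic, and $|\omega|>r$ by (\ref{small}).

The factors that involve only $\xi_i$ and $\xi_\ell$ have residue
\[\frac{\tau-\xi}{\tau\,(\xi-1)}\,\Big(\frac{\xi-p}{q}\Big)^{x-y_\ell}\,\xi^{\,y_\ell-y_i-1}\,e^{(q\xi+p/\omega-1)\,t},\]
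which is analytic because $y_\ell>y_i$. For the other factors we note that $D(\xi,\zeta)=q\xi\,(\zeta-\omega)$ and $D(\zeta,\omega)=p\,(\xi-\zeta)/\xi$, whence
\[f(\xi,\zeta)\,f(\zeta,\omega)=1/pq\qquad\text{for all }\zeta.\]
Thus if $\zeta=\xi_m$ is another variable, the two $f$-factors joining it to $\xi_i$ and $\xi_\ell$ have product $1/pq$ times
\[-\frac{D(\xi,\zeta)}{D(\zeta,\xi)}\quad(m<i),\qquad\quad 1\quad(i<m<\ell),\qquad\quad-\frac{D(\zeta,\omega)}{D(\omega,\zeta)}\quad(m>\ell).\]
The first is analytic by (\ref{small}). The last is analytic in $1/\omega$ for $r\le|\omega|\le\infty$ by (\ref{large}). This proves (\ref{move}).\done

\runin{Lemma 2} Let $n_t$ be the number of particles at sites $\le x$ at time $t$. Then $F_\ell=\langle z^{n_t}\rangle$ for every $\ell$.

\runin{Proof} Regard the common value $F$ of the $F_\ell$ as a function of $t$ and $y=(y_1,\ldots,y_n)$. The generator $L$ of the $n$-particle process is a bounded operator on bounded functions. By Gronwall's inequality, $\langle z^{n_t}\rangle$ is the only solution of $\partial_tu=Lu$ that equals $z^{n_0}$ at $t=0$ and is bounded for bounded $t$. We check that $F$ has these properties.

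\textit{Boundedness and initial value.} Use $F=F_\ell$ with $\ell=n_0$. Then $x-y_i\ge0$ for the variables on $\C{r}$, and $x-y_i\le-1$ for those on $\C{R}$. Hence all $|\xi_i^{x-y_i}|\le1$, and $F$ is bounded in $y$, uniformly for bounded $t$.

Now let $t=0$ and $S\ne\emptyset$, and put $j=\max S$. If $j\le\ell$, the integrand of $J_\ell(S)$ is analytic in $|\xi_j|\le r$, by (\ref{small}). If $j>\ell$, it is analytic in $|\xi_j|\ge R$ and is $O(\xi_j^{-2})$ at infinity, by (\ref{large}). In both cases $J_\ell(S)=0$. Therefore $F=w_\ell(\emptyset)=z^{n_0}$.

\textit{The equation.} Use $F=F_0$, whose definition makes sense for all $y\in\Z^n$. By the form of $\ep$,
\[\partial_tF_0(y)=\sum_{i=1}^n\big[\,p\,F_0(y+e_i)+q\,F_0(y-e_i)-F_0(y)\big],\]
where the $e_i$ are the unit vectors. For $y_1<\cdots<y_n$ the right side differs from $LF_0$ only by the jumps that exclusion forbids. These come from neighbors $(y_i,y_{i+1})=(v,v+1)$. Displaying only these two coordinates, we need
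\begin{equation}p\,F_0(v+1,v+1)+q\,F_0(v,v)-F_0(v,v+1)=0.\label{bc}\end{equation}
We sort the terms of $F_0$ by how many of $i,\,i+1$ lie in $S$.

If neither does, the term is independent of $y_i$ and $y_{i+1}$, and it satisfies (\ref{bc}) because $p+q=1$.

If both do, forming the left side of (\ref{bc}) replaces $\xi_i^{-y_i}\xi_{i+1}^{-y_{i+1}}$ in the integrand by $(\xi_i\xi_{i+1})^{-v-1}D(\xi_i,\xi_{i+1})$. This cancels the denominator of $f(\xi_i,\xi_{i+1})$ and leaves an integrand that is antisymmetric in $\xi_i$ and $\xi_{i+1}$. Both run over $\C{R}$, so the integral is zero.

The other terms come in pairs $T\cup\{i\}$ and $T\cup\{i+1\}$, and the weight of the second is $\tau$ times that of the first. So the sum of a pair has the form $g(y_i)+\tau\,g(y_{i+1})$. This satisfies (\ref{bc}) because $q\,(1+\tau)=1$ and $p\,(1+\tau)=\tau$.\done

\head{III. Arbitrary Initial Condition}

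Let $Y\subset\Z$ be the set of initially occupied sites, now possibly infinite and random. Define $N_t(x)$ by
\[N_t(0)=Q_t,\qquad N_t(x)-N_t(x-1)=\eta_t(x).\]
For finite $Y$ we have $N_t(x)=n_t-\ell$, where $\ell$ is the number of points of $Y$ that are $\le0$. We shall apply Lemma~2 with this $\ell$.

From now on $S$ is a finite set of \textit{sites}. It has $k_-$ elements $s_{-k_-}<\cdots<s_{-1}\le0$ and $k_+$ elements $1\le s_1<\cdots<s_{k_+}$, and $k=k_-+k_+$. The variables are indexed in the same way, with $\xi_i\in\C{r}$ for $i<0$ and $\xi_i\in\C{R}$ for $i>0$. Set
\[I(x,k,\xi)=\prod_{i<j}f(\xi_i,\xi_j)\,\prod_i\frac{\xi_i^{x}\,e^{\ep(\xi_i)t}}{1-\xi_i},\]
\[\Delta I(x,k,\xi)=I(x,k,\xi)-I(x-1,k,\xi)=\Big(1-\prod_i\xi_i^{-1}\Big)\,I(x,k,\xi).\]
In terms of sites the weights become
\[W_S(Y)={\bf1}_{S\subset Y}\prod_{y\in Y\setminus S}\tau^{\nu_S(y)},\qquad
\nu_S(y)=\begin{cases}\phantom{-}\#\{s\in S:s>y\},&y\ge1,\\-\#\{s\in S:s<y\},&y\le0.\end{cases}\]
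Only finitely many $\nu_S(y)$ are nonzero. The initial distribution enters through
\[\Phi(\xi)=\sum_{S}\langle W_S(Y)\rangle\,\prod_i\xi_i^{-s_i},\]
where the sum is over all $S$ with the given $k_-$ and $k_+$.

\runin{Theorem 1} For any initial distribution and any $z\ne0$,
\begin{equation}\langle z^{N_t(x)}\rangle=\sum_{k_\pm\ge0}(-1)^k\,q^{k(k-1)/2}\,z^{-k_-}P_k(z)\II I(x,k,\xi)\,\Phi(\xi)\,\prod_id\xi_i.\label{main}\end{equation}
The series converges absolutely, uniformly on compact sets of nonzero $z$.

\runin{Proof} For finite deterministic $Y$, this is Lemma~2 divided by $z^\ell$.

Next we bound the right side, uniformly in $Y$. Let $\kappa=\max(\tau,\tau^{-1})$ and assume $\kappa r\le1/2$. Since $\sum_y|\nu_S(y)|\le\sum_i|s_i|$ and $R^{-1}\le r$, on the contours we have
\[\sum_S\ \sup_Y\Big|W_S(Y)\prod_i\xi_i^{-s_i}\Big|\le\sum_S\prod_i(\kappa r)^{|s_i|}\le2^k\,(\kappa r)^{k_-(k_--1)/2+k_+(k_+-1)/2}.\]
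By (\ref{small}) and (\ref{large}), $|f(\xi_i,\xi_j)|\le4r/pq$ if the two variables are on the same circle, and $|f(\xi_i,\xi_j)|\le4/(qr)$ if $i<0<j$. Also $|P_k(z)|\le(1+|z|)^k\kappa^{k^2}$, and the remaining factors are at most exponential in $k$. So the absolute values of the terms with given $k_\pm$, summed over $S$, total at most
\[B^k\,A^{k^2}\,r^{\,k_-^2+k_+^2-k_-k_+}\le B^k\,(A\,r^{1/4})^{k^2}.\]
Here $A$ depends only on $p$, while $B$ depends on $p,\,r,\,R,\,x,\,t$ and the compact set containing $z$. We take $r$ so small that $A\,r^{1/4}<1$, and the bound is then summable over $k_\pm$.

For infinite deterministic $Y$, apply (\ref{main}) to $Y\cap[-M,M]$ and let $M\to\infty$. The right sides are the partial sums over $S\subset[-M,M]$ of the series for $Y$, so they converge to it. For the left sides, run all the processes with the same rate-one Poisson clocks on the bonds, each ring calling for a jump to the right with probability $p$ and to the left with probability $q$. Almost surely there are bonds arbitrarily far out in both directions whose clocks do not ring by time $t$. Hence $N_t(x)$ has the same value for $Y\cap[-M,M]$ as for $Y$ when $M$ is large. Moreover $|N_t(x)|$ is at most $|x|$ plus the number of rings on the bond $\{0,1\}$, a Poisson variable. So dominated convergence applies.

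Finally, since the bounds are uniform in $Y$, we may average over $Y$ term by term.\done

Both sides of (\ref{main}) are analytic in $z\ne0$, and we may differentiate termwise at $z=1$ to get $\langle N_t(x)\rangle$. The term with $k=0$ is constant. For $k\ge1$ the derivative of the coefficient is
\[(-1)^k\,q^{k(k-1)/2}\prod_{j=1}^{k-1}(1-\tau^j)=-\prod_{j=1}^{k-1}(p^j-q^j).\]
Subtracting the same formula at $x-1$ gives, for any initial distribution,
\begin{equation}\P(\eta_t(x)=1)=-\sum_{\substack{k_\pm\ge0\\k\ge1}}\ \prod_{j=1}^{k-1}(p^j-q^j)\II\Delta I(x,k,\xi)\,\Phi(\xi)\,\prod_id\xi_i.\label{dens}\end{equation}

\head{IV. $\P(\eta_t(x)=1)$ for Bernoulli Initial Condition}

For the two-sided Bernoulli distribution, independence gives
\[\langle W_S(Y)\rangle=\rho_-^{k_-}\,\rho_+^{k_+}\prod_{y\notin S}\big(1-\rho_\pm+\rho_\pm\,\tau^{\nu_S(y)}\big),\]
with $\rho_+$ for $y\ge1$ and $\rho_-$ for $y\le0$. Thus $\Phi$ factors as $\ph_-\ph_+$, one factor for each half-line.

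On the right half-line put $s_0=0$ and $g_i=s_i-s_{i-1}-1$. At the $g_i$ sites between $s_{i-1}$ and $s_i$ we have $\nu_S=k_+-i+1$, and beyond $s_{k_+}$ we have $\nu_S=0$. Also $\prod_{i>0}\xi_i^{-s_i}=\prod_{i>0}(\xi_i\cdots\xi_{k_+})^{-g_i-1}$. The $g_i$ range independently over the nonnegative integers, and summing the geometric series gives
\[\ph_+=\prod_{i=1}^{k_+}\frac{\rho_+}{\xi_i\cdots\xi_{k_+}-1+\rho_+(1-\tau^{k_+-i+1})}.\]
The substitutions $\tilde s_i=1-s_{-i}$ and $\tilde\xi_i=\xi_{-i}^{-1}$ turn the sum for the left half-line into a sum of the same kind, with $\tau^{-1}$ in place of $\tau$ and an extra factor $\prod_i\tilde\xi_i$. Hence
\[\ph_-=\prod_{i=1}^{k_-}\frac{\rho_-\,\xi_{-i}^{-1}}{(\xi_{-i}\cdots\xi_{-k_-})^{-1}-1+\rho_-(1-\tau^{i-k_--1})}.\]

\runin{Theorem 2} For the two-sided Bernoulli initial condition,
\begin{equation}\P(\eta_t(x)=1)=-\sum_{\substack{k_\pm\ge0\\k\ge1}}\ \prod_{j=1}^{k-1}(p^j-q^j)\II\Delta I(x,k,\xi)\,\ph_-\,\ph_+\,\prod_id\xi_i.\label{site}\end{equation}
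The correlation function $\P(\eta_t(x)=1,\,\eta_0(0)=1)$ is given by the same series with each integrand multiplied by
\begin{equation}1-(1-\rho_-)\prod_{i<0}\xi_i.\label{corr}\end{equation}

\runin{Proof} Formula (\ref{site}) is (\ref{dens}) with $\Phi=\ph_-\ph_+$. Now change the initial distribution by making site 0 vacant. The sum that gave $\ph_-$ is shifted one site to the left, so $\Phi$ becomes $\ph_-\ph_+\prod_{i<0}\xi_i$. With this $\Phi$, the right side of (\ref{dens}) times $1-\rho_-$ equals $\P(\eta_t(x)=1,\,\eta_0(0)=0)$. Subtract this from (\ref{site}).\done

\begin{center}{\it Symmetrization}\end{center}

In \cite{TW4} the integrands are also written with determinants. This uses two algebraic identities, from \cite{TW3} and \cite{TW2}, whose proofs we include. With $c_j=1-\rho+\rho\,\tau^j$ they are
\begin{equation}\sum_{\rm perm}\ \prod_{i<j}f(\xi_i,\xi_j)\prod_{i}\frac1{\xi_i\cdots\xi_k-c_{k-i+1}}=q^{k(k-1)/2}\prod_{i\ne j}f(\xi_i,\xi_j)\prod_i\frac1{\xi_i-c_1},\label{sym}\end{equation}
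\begin{equation}\det\Big(\frac1{D(\xi_i,\xi_j)}\Big)=(pq)^{k(k-1)/2}\prod_{i\ne j}f(\xi_i,\xi_j)\prod_i\frac1{(\xi_i-1)(q\xi_i-p)}.\label{cauchy}\end{equation}
Here the indices run from 1 to $k$, and the sum is over the permutations of the variables.

Identity (\ref{cauchy}) is Cauchy's determinant. Indeed $D(\xi_i,\xi_j)=q\xi_i\,(\xi_j-\omega_i)$ with $\omega_i=(\xi_i-p)/q\xi_i$, and we have $\omega_i-\omega_j=\tau\,(\xi_i-\xi_j)/\xi_i\xi_j$ and $D(\xi,\xi)=(\xi-1)(q\xi-p)$.

For (\ref{sym}) we may assume $\tau\ne1$, by continuity. Group the permutations by the variable $\xi_m$ that comes first. Induction on $k$ then reduces the identity to
\[\sum_m(\xi_m-c_1)\prod_{j\ne m}\frac{D(\xi_j,\xi_m)}{\xi_m-\xi_j}=q^{k-1}(\xi_1\cdots\xi_k-c_k).\]
This is the residue theorem for the function
\[\frac{u-c_1}{(u-1)(qu-p)}\,\prod_j\frac{D(\xi_j,u)}{u-\xi_j}.\]
Its residues at the $\xi_m$ are the summands on the left, its residues at 1 and $\tau$ are $q^{k-1}\rho\,\tau^k$ and $q^{k-1}(1-\rho)$, and it is asymptotic to $q^{k-1}\xi_1\cdots\xi_k/u$ at infinity.

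We now average $I\,\ph_-\ph_+$ over the permutations of the variables on each circle. The product of the $f(\xi_i,\xi_j)$ with $i<0<j$ is unchanged by them. To the variables on $\C{R}$ we apply (\ref{sym}) as it stands. For those on $\C{r}$, note that $f(\xi,\zeta)$ equals $f(\zeta^{-1},\xi^{-1})$ with $p$ and $q$ interchanged; so we apply (\ref{sym}) to the $\tilde\xi_i$ with $p$ and $q$ interchanged. By (\ref{cauchy}) the average equals
\begin{equation}\frac{(-1)^k}{k_-!\,k_+!}\ p^{-k_+(k_+-1)/2}\,q^{-k_-(k_--1)/2}\,H(x,k,\xi),\label{avg}\end{equation}
where
\[H(x,k,\xi)=\prod_{i<0<j}f(\xi_i,\xi_j)\,\cdot\,\det\big(K_-(\xi_i,\xi_j)\big)_{i,j<0}\,\cdot\,\det\big(K_+(\xi_i,\xi_j)\big)_{i,j>0},\]
\[K_+(\xi,\zeta)=\frac{\rho_+\,(q\xi-p)}{\xi-1+\rho_+(1-\tau)}\ \frac{\xi^x\,e^{\ep(\xi)t}}{D(\xi,\zeta)},\]
\[K_-(\xi,\zeta)=\frac{\rho_-\,(q-p\,\xi^{-1})}{\xi^{-1}-1+\rho_-(1-\tau^{-1})}\ \frac{\xi^x\,e^{\ep(\xi)t}}{D(\xi,\zeta)}.\]
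The factors $1-\prod_i\xi_i^{-1}$ and (\ref{corr}) are symmetric in the variables on each circle. Therefore
\begin{multline*}\P(\eta_t(x)=1)=\sum_{\substack{k_\pm\ge0\\k\ge1}}\frac{p^{-k_+(k_+-1)/2}\,q^{-k_-(k_--1)/2}}{k_-!\,k_+!}\,\prod_{j=1}^{k-1}(q^j-p^j)\\
\times\II\Big(1-\prod_i\xi_i^{-1}\Big)\,H(x,k,\xi)\,\prod_id\xi_i,\end{multline*}
and inserting (\ref{corr}) again gives the correlation function.

\head{V. Formulas for the Total Flux}

Let $\br{N}{n}=\prod_{j=1}^n(1-\tau^{N-j+1})/(1-\tau^j)$ for $0\le n\le N$, and let it be zero for other $n$. At $\tau=1$ it is the ordinary binomial coefficient.

\runin{Theorem 3} For the two-sided Bernoulli initial condition, all complex $\lambda$, and all $m\in\Z$,
\begin{multline}\langle e^{\lambda Q_t}\rangle=\sum_{k_\pm\ge0}(-1)^k\,q^{k(k-1)/2}\,e^{\lambda k_+}\prod_{j=0}^{k-1}(1-e^{-\lambda}\tau^j)\\
\times\II I(0,k,\xi)\,\ph_-\,\ph_+\,\prod_id\xi_i,\label{gen}\end{multline}
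\begin{multline}\P(Q_t\ge m)={\bf1}_{m\le0}+\sum_{\substack{k_\pm\ge0\\k\ge1}}(-1)^{m+k_-}\,\tau^{m(m-1)/2+k_+(k_++1)/2-mk_+}\,q^{k(k-1)/2}\\
\times\br{k-1}{m+k_--1}\II I(0,k,\xi)\,\ph_-\,\ph_+\,\prod_id\xi_i.\label{dist}\end{multline}

\runin{Proof} Formula (\ref{gen}) is (\ref{main}) with $x=0$ and $z=e^\lambda$. For (\ref{dist}), observe that every integer $Q$ satisfies
\[\frac{z^Q-1}{1-z^{-1}}=\sum_{m\in\Z}({\bf1}_{Q\ge m}-{\bf1}_{m\le0})\,z^m.\]
So we subtract from (\ref{main}) its $k=0$ term, which is 1, divide by $1-z^{-1}$, and take the coefficient of $z^m$. This may be done termwise, since the series converges uniformly on $|z|=2$. For $k\ge1$ the $\tau$-binomial theorem gives
\[\frac{z^{-k_-}P_k(z)}{1-z^{-1}}=z^{1-k_-}\prod_{j=1}^{k-1}(z-\tau^j)=\sum_n(-1)^n\,\tau^{n(n+1)/2}\,\br{k-1}{k-1-n}\,z^{k_+-n},\]
and the term with $n=k_+-m$ yields (\ref{dist}).\done

Replacing $I\,\ph_-\ph_+$ in (\ref{dist}) by its average (\ref{avg}) gives the determinantal form
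\begin{multline*}\P(Q_t\ge m)={\bf1}_{m\le0}+\sum_{\substack{k_\pm\ge0\\k\ge1}}\frac{(-1)^{m+k_+}}{k_-!\,k_+!}\,\tau^{m(m-1)/2-(m-1)k_+}\,q^{k_-k_+}\\
\times\br{k-1}{m+k_--1}\II H(0,k,\xi)\,\prod_id\xi_i.\end{multline*}

\runin{Remark 1} In the January 2010 version of \cite{TW4}, the two series for $\P(Q_t\ge m)$ include $k=0$ in the sum. That term has to be read as ${\bf1}_{m\le0}$, as above. Evaluating it literally, with the product formula for $\br{-1}{m-1}$, gives ${\bf1}_{m\le0}-1$.

\runin{Remark 2} The proof of (\ref{dist}) applies to $N_t(x)$ for any $x$ and any initial distribution, with $I(x,k,\xi)\,\Phi(\xi)$ as the integrand. For a finite set $Y$ with $\ell$ points $\le0$, the $m$th particle from the left is at a site $\le x$ exactly when $N_t(x)\ge m-\ell$. So the distribution of that particle, from which \cite{TW4} starts, is here a corollary.

\runin{Remark 3} For SSEP only the terms with $k=1$ survive in (\ref{site}), leaving
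\[\P(\eta_t(x)=1)=\rho_+\int_{\C{R}}\frac{\xi^{x-1}e^{\ep(\xi)t}}{\xi-1}\,d\xi+\rho_-\int_{\C{r}}\frac{\xi^{x-1}e^{\ep(\xi)t}}{1-\xi}\,d\xi.\]
In this case $\ph_\pm$ depends on $\rho_\pm$ only through the factor $\rho_\pm^{k_\pm}$. Hence (\ref{gen}) depends on $\lambda$ and the densities only through $\rho_-(1-e^{-\lambda})$ and $\rho_+(e^\lambda-1)$, in agreement with \cite{DG,TW4}.

\end{document}
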